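\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mck}{\mathcal K}
\newcommand{\mcw}{\mathcal W}
\newcommand{\nodd}{n_{\rm odd}}

\title[Sharp bounds for resonance counting functions]
{Sharp bounds, and the failure of asymptotics, for resonance counting functions in obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an obstacle in $\R^d$, $d$ even, let $n_m(r)$ count the resonances of modulus less than $r$ on the $m$th sheet of the logarithmic cover. We prove that $n_m(r)$ is comparable to $r^d$ for every $m\neq0$, and we find its order of magnitude uniformly in $m$ and $r$. This cannot in general be sharpened to a Weyl law: in every dimension $d\geq 2$ there is an obstacle with a smooth Robin condition for which the counting function divided by $r^d$ has no limit. We also prove a lower bound $cr^d$ for every strictly star-shaped Dirichlet obstacle when $d\equiv3 \pmod 4$.
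\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of resonances of an obstacle. In even dimensions we determine this number on each sheet, up to a constant factor which is independent of the sheet. We then show that an asymptotic formula on a fixed sheet is false in general.

An \emph{obstacle} is a nonempty bounded open set $\mco\subset\R^d$, $d\geq2$, with smooth boundary $\Gamma$ and connected exterior $\Omega=\R^d\setminus\overline\mco$. Let $P$ be $-\Delta$ on $\Omega$ with the Dirichlet condition or with an admissible Robin condition
$$\partial_nu+hu=0\ \text{ on }\Gamma,\qquad h\in C^1(\Gamma),\ h\geq0,$$
where the unit normal $n$ points out of $\Omega$. The resolvent $R(\lambda)=(P-\lambda^2)^{-1}$, $\Im\lambda>0$, continues meromorphically, after cutting off, to $\C$ if $d$ is odd and to the logarithmic cover $\Lambda$ of $\C\setminus\{0\}$ if $d$ is even. Its poles are the \emph{resonances}, always counted with multiplicity. For even $d$, $n_m(r)$ is the number of resonances of modulus less than $r$ in
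$$\Lambda_m=\{\lambda\in\Lambda:\ m\pi<\arg\lambda<(m+1)\pi\}.$$
For odd $d$, $\nodd(r)$ is the number of all resonances of modulus less than $r$.

For $m\neq0$ and $r>0$ define $L=L(m,r)\geq r$ by $2L\log(L/r)=\log|m|$. Then
$$L\asymp r+\frac{\log|m|}{\log(2+r^{-1}\log|m|)},$$
so that $L\asymp r$ when $r\geq\log|m|$. Set
$$V=(2\pi)^{-d}\vol(B(0;1))\vol(\mco),\qquad b_d=\frac2{d\,(d-2)!}.$$

\begin{thm}\label{t:main}
Let $d$ be even, and let $\mco$ be any obstacle, with Dirichlet, Neumann or admissible Robin boundary conditions.
\begin{enumerate}
\item[(i)] There are constants $C,r_0$ such that
$$C^{-1}L(m,r)^d\leq n_m(r)\leq C\,L(m,r)^d\quad\text{for all }m\neq0,\ r\geq r_0.$$
In particular $r^d/C\leq n_m(r)\leq C'r^d$ for $r\geq\max(r_0,\log|m|)$, with $C'$ also independent of $m$.
\item[(ii)] $n_m(r)/L(m,r)^d\to b_d$ when both $r$ and $r^{-1}\log|m|$ tend to infinity.
\item[(iii)] For fixed $m\neq0$ the resonances $\lambda_j\in\Lambda_m$ satisfy
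$$\sum_{1\leq|\lambda_j|<r}\lambda_j^{-d}=-d\,V\log r+O(1).$$
Hence $\limsup_{r\to\infty} n_m(r)/r^d\geq V$.
\end{enumerate}
\end{thm}

Christiansen \cite{Ch14} proved that $\limsup\log n_m(r)/\log r=d$ for $m\neq0$. She later obtained $n_{\pm1}(r)\geq cr^d$ by means of a Poisson formula \cite{Ch17}, remarking that this technique does not seem to reach the other sheets. The upper bound for fixed $m$ is due to Vodev \cite{Vo1,Vo2}, who bounded the number of resonances with $|\lambda|\leq r$, $|\arg\lambda|\leq\alpha$ by $C\alpha(r^d+(\log\alpha)^d)$. Summing (i) over $m$ shows that, for large $r$ and $\alpha$, his bound is sharp when $r\geq\log\alpha$, and improves it when $r=o(\log\alpha)$.

One would next like to have $n_m(r)\sim cr^d$ for fixed $m$. Such formulas hold for balls in odd dimensions and for some radial potentials \cite{Zw,St06}. They also hold for most members of certain analytic families of potentials \cite{DV,Cu}. In the setting of Theorem \ref{t:main} they can fail.

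\begin{thm}\label{t:nolimit}
For each $d\geq2$ there is an obstacle $\mco\subset\R^d$ such that the following holds for all Robin functions $h$ in a dense $G_\delta$ subset of $\{h\in C^\infty(\Gamma):h\geq0\}$. If $d$ is even, $n_m(r)/r^d$ has no limit as $r\to\infty$, for any $m\neq0$. If $d$ is odd, $\nodd(r)/r^d$ has no limit.
\end{thm}

In odd dimensions $\nodd(r)=O(r^d)$ \cite{Me84}, while the known lower bound for general obstacles is $cr^{d-1}$ \cite{LP,Be}. To our knowledge, the bound $cr^d$ has been proved only for balls and under trapping assumptions \cite{St99}. In addition, many star-shaped obstacles are known to have counting function of order $d$ \cite{Ch06}.

\begin{thm}\label{t:odd}
Let $d\geq3$ be odd and impose the Dirichlet condition. If $d\equiv1\pmod4$, consider only obstacles which contain a ball $B$ with $\vol(\mco)\leq(e/2)^d\vol(B)$. Then $\liminf_{r\to\infty}\nodd(r)/r^d>0$
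\begin{enumerate}
\item[(a)] for almost every member of any smooth family $\mco_s$, $0\leq s\leq1$, whose boundary moves outward with strictly positive normal velocity;
\item[(b)] for every strictly star-shaped obstacle (that is, $x\cdot n\neq0$ on $\Gamma$ for some choice of origin).
\end{enumerate}
\end{thm}

We do not prove the lower bound for all obstacles in odd dimensions, and we do not decide whether a Weyl law holds for the Dirichlet condition.

We now describe the proofs. Let $S(\lambda)=I+A(\lambda)$ be the scattering matrix, and identify $\Lambda_0$ with $U_+=\{\Im\lambda>0\}$. As in \cite{Ch14} we work with the holomorphic function
$$f_m(\lambda)=\det(mS(\lambda)-(m-1)I)=\det(I+mA(\lambda)),\qquad\lambda\in U_+ .$$

\begin{prop}[{\cite[Corollary 4.9]{CH16}}]\label{p:zeros}
Let $d$ be even and $m\geq1$. The resonances in $\Lambda_m$ are the points $e^{im\pi}z_j$, where $z_j$ are the zeros of $f_m$ in $U_+$, and the multiplicities agree.
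\end{prop}

The resonances in $\Lambda_{-m}$ are obtained from these by the reflection $\arg\lambda\mapsto\pi-\arg\lambda$ \cite[Proposition 2.1]{CH16}. For odd $d$ the nonzero resonances are the points $\bar z_j$, where $z_j$ are the zeros of $f_1$ in $U_+$ \cite[Chapter 4]{DZ}. From now on $m\geq1$, and $m=1$ if $d$ is odd.

In even dimensions, $\arg f_m$ obeys a Weyl law on the positive real axis but is of lower order on the negative one. Green's formula turns this mismatch into part (iii) of Theorem \ref{t:main}, in the spirit of Lindel\"of's theorem on entire functions of integer order. This gives the lower bound for fixed $m$. The same mismatch, in the form of a singularity of the wave trace, underlies \cite{Ch17}. For large $m$ we use upper and lower bounds on $|f_m|$ which have the same main term.

Sections \ref{s:upper} and \ref{s:imag} prove these estimates, Section \ref{s:ca} contains the complex analysis, and Section \ref{s:main} proves Theorem \ref{t:main}. Section \ref{s:nolimit} proves Theorem \ref{t:nolimit} by showing that, on a thin conical obstacle, $|f_m|$ is small near the real axis when $h$ is a polynomial and large after a tiny change of $h$. Section \ref{s:odd} proves Theorem \ref{t:odd}.

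\section{Upper bounds on $|f_m(\lambda)|$, and its argument for real $\lambda$}\label{s:upper}

In Sections \ref{s:upper}--\ref{s:main}, constants are independent of $m$ and $r$ unless $m$ is said to be fixed. For a trace class operator $T$ with singular values $s_j(T)$ put $\ell(T)=\sum\log(1+s_j(T))$. We use the standard inequalities \cite{Si}
\begin{gather*}
\log|\det(I+T)|\leq\ell(T),\qquad \ell(T_1+T_2)\leq\ell(T_1)+\ell(T_2),\\
\ell(T_1QT_2)\leq\textstyle\sum_j\log\big(1+\|Q\|s_j(T_1)s_j(T_2)\big).
\end{gather*}
The transpose of $T$ for the bilinear pairing is $T^t$. Set
$$E(\lambda)g(x)=\int_{\Sph}e^{i\lambda x\cdot\omega}g(\omega)\,d\omega,\qquad a(\lambda)=i\pi(2\pi)^{-d}\lambda^{d-2},$$
and $(\mcr g)(\omega)=g(-\omega)$. With $\chi_1,\chi_2\in C_c^\infty(\R^d)$ nested cutoffs equal to $1$ near $\overline\mco$,
\begin{equation}\label{e:A}
A(\lambda)=a(\lambda)\big([\Delta,\chi_2]E(-\lambda)\big)^tR(\lambda)[\Delta,\chi_1]E(\lambda);
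\end{equation}
see \cite[Proposition 2.1]{PZ} and \cite[Theorem 4.26]{DZ}. For a normalized spherical harmonic $Y$ of degree $l$,
\begin{equation}\label{e:EY}
E(\lambda)Y(x)=(2\pi)^{d/2}i^l(\lambda|x|)^{1-d/2}J_{l+d/2-1}(\lambda|x|)\,Y(x/|x|).
\end{equation}
On a fixed ball this has $H^1$ norm at most $Ce^{C|\lambda|}(C|\lambda|/l)^l$, the last factor being $1$ if $l=0$. The spherical harmonics of degree $l$ form a space of dimension $\mu(l)=\frac2{(d-2)!}l^{d-2}(1+O(1/l))$.

We recall the following facts. The operator $A(\lambda)$ is holomorphic on $\overline{U_+}\setminus\{0\}$. For $x>0$, $S(x)$ is unitary, and by \cite[Proposition 2.1]{CH16}
\begin{equation}\label{e:sym}
S(xe^{i\pi})=2I-\mcr S(x)^*\mcr\ \ (d\text{ even}),\qquad S(-x)=\mcr S(x)^*\mcr\ \ (d\text{ odd}).
\end{equation}
The scattering phase satisfies
\begin{equation}\label{e:weyl}
\arg\det S(x)=-2\pi Vx^d+O(x^{d-1}),\qquad x\to\infty;
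\end{equation}
see \cite{Me88}, and \cite[Section 2]{Ch14} with the references there. For even $d$, $\|A(\lambda)\|\to0$ as $\lambda\to0$ in $\overline{U_+}$, and the cut-off resolvent is $O(|\lambda|^{-3})$ there \cite[Section 6]{Ch14}. By \eqref{e:A} and \eqref{e:EY} the convergence then holds in trace norm, so $f_m(0)=1$. For odd $d$, $f_1$ is holomorphic at $0$ and $f_1(0)=\pm1$.

Define
$$\Phi_m(r)=\sum_{l\geq1}\mu(l)\big(\log m+2l\log(r/l)\big)_+ .$$
The nonzero terms are those with $l<L=L(m,r)$. For $r\geq1$ and $t\geq1$ it follows from the definitions that
\begin{equation}\label{e:L}
r\Phi_m'(r)=2b_dL^d+O(L^{d-1}),\quad L\leq L(m,tr)\leq tL,\quad r^{d-1}\log(2m)\leq CL^d .
\end{equation}

\begin{lemma}\label{l:rank}
Let $\chi\in C_c^\infty(\R^d)$ and $r\geq1$. Then $\chi R(r)\chi$ is the sum of an operator of norm at most $C$ and one of rank at most $Cr^{d-1}$.
\end{lemma}

\begin{proof}
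Let $B(0;R_1)$ contain $\overline\mco$ and the support of $\chi$, and put $w=R(r)\chi F$. For $|x|>R_1$, $w$ is a series of terms $|x|^{1-d/2}H^{(1)}_\nu(r|x|)Y(x/|x|)$, with $\nu=l+d/2-1$. Require that the terms with $l\leq Kr$ vanish, where $K$ is a large constant. This imposes $O(r^{d-1})$ linear conditions on $F$.

The uniform asymptotics of Hankel functions \cite[Chapter 11]{Ol} give $|H^{(1)}_\nu(t_2)|\leq C(t_1/t_2)^{\nu/2}|H^{(1)}_\nu(t_1)|$ for $t_1\leq t_2\leq\nu/2$. Hence
$$\|w\|_{L^2(3R_1<|x|<6R_1)}\leq Ce^{-cKr}\|w\|_{L^2(R_1<|x|<2R_1)}.$$
Take $\tilde\chi\in C_c^\infty(B(0;5R_1))$ equal to $1$ on $B(0;4R_1)$. By elliptic estimates, $\|[\Delta,\tilde\chi]w\|\leq\frac12\|\tilde\chi w\|$ if $K$ is large.

Let $P^\#$ be $-\Delta$ on $\Omega\cap B(0;6R_1)$, with the given condition on $\Gamma$ and the Dirichlet condition on the sphere. Dirichlet--Neumann bracketing and the Weyl law with sharp remainder show that $P^\#$ has $O(r^{d-1})$ eigenvalues in $[r^2-1,r^2+1]$. Require also that $\tilde\chi w$ be orthogonal to the corresponding eigenfunctions. Then
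$$\|\tilde\chi w\|\leq\|(P^\#-r^2)\tilde\chi w\|\leq\|\chi F\|+\tfrac12\|\tilde\chi w\|.$$
Thus $\chi R(r)\chi$ has norm at most $C$ on a subspace of codimension $O(r^{d-1})$.
\end{proof}

The use of spherical harmonics in the next lemma follows \cite{Zw,St06}.

\begin{lemma}\label{l:sv}
Let $r\geq1$ and $|\lambda|\leq10r$. Let $A_Q$ be the right side of \eqref{e:A} with $R(\lambda)$ replaced by an operator $Q$, $\|Q\|\leq C$. Then
$$\ell(3mA_Q)\leq\Phi_m(r)+CL^d,\qquad\sum_j\min\big(1,ms_j(A_Q)\big)\leq CL^{d-1}.$$
\end{lemma}

\begin{proof}
Let $T$ act on harmonics of degree $l$ as multiplication by $w_l=e^{C_0r}(C_0r/l)^l$. If $C_0$ is large, \eqref{e:EY} gives $A_Q=TQ_1T$ with $\|Q_1\|\leq1$. For $l\geq L$ we have $m(r/l)^{2l}\leq(L/l)^{2l}$, and so $3mw_l^2\leq e^{-l}$ for $l\geq C_1L$. Since $s_{2j-1}(A_Q)\leq s_j(T)^2$, this proves the second bound. For $1\leq l<C_1L$,
$$\log(1+3mw_l^2)\leq\big(\log m+2l\log(r/l)\big)_++CL,$$
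and the term $l=0$ is at most $\log m+Cr\leq CL^d$. Summing with the multiplicities $\mu(l)$ proves the first bound.
\end{proof}

\begin{prop}\label{p:upper}
If $r$ is large, $\lambda\in\overline{U_+}$ and $r/4\leq|\lambda|\leq4r$, then $\log|f_m(\lambda)|\leq\Phi_m(r)+CL^d$.
\end{prop}

\begin{proof}
We have $\|R(\lambda)\|\leq1/(|\lambda|\Im\lambda)$, so Lemma \ref{l:sv} gives the result when $\Im\lambda\geq1$. For real $\lambda$, \eqref{e:sym} gives $\|A(\lambda)\|\leq2$. Lemmas \ref{l:rank} and \ref{l:sv} then give
$$\ell(3mA(\lambda))\leq Cr^{d-1}\log(1+6m)+\Phi_m(r)+CL^d\leq\Phi_m(r)+C'L^d.$$
Finally, let $\lambda_0=x+iy$ with $0<y<1$, and put $q(\lambda)=m(1-(\lambda-x)^2)/(1+y^2)$. Then $q(\lambda_0)=m$. On the rectangle $|\Re\lambda-x|\leq1$, $0\leq\Im\lambda\leq1$ we have $|q|\leq3m$, and on its vertical sides $|q|\leq3m\Im\lambda$. Hence $\log|\det(I+qA)|\leq\Phi_m(r)+CL^d$ on all four sides, and the maximum principle applies.
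\end{proof}

Put $\Theta(x)=(x_+)^d$ if $d$ is even and $\Theta(x)=x^d$ if $d$ is odd.

\begin{prop}\label{p:real}
On $\R$ we have $|f_m|\geq1$. Let $\arg f_m$ be the continuous argument on $\R$ with $\arg f_m(0)\in\{0,\pi\}$. For $|x|\geq1$ and $L=L(m,|x|)$,
$$|\arg f_m(x)+2\pi V\Theta(x)|\leq CL^{d-1},\qquad\log|f_m(x)|\leq CL^{d-1}\log(2m).$$
\end{prop}

\begin{proof}
For odd $d$ this is \eqref{e:sym} and \eqref{e:weyl}. Let $d$ be even and $x>0$, and let $e^{i\theta_j}$ be the eigenvalues of $S(x)$. By \eqref{e:sym},
\begin{align*}
f_m(x)&=\det S(x)\prod_j\big(1+(m-1)(1-e^{-i\theta_j})\big),\\
f_m(-x)&=\prod_j\big(1+m(1-e^{-i\theta_j})\big).
\end{align*}
Every factor in the products has real part at least $1$. The sums of their principal logarithms are therefore continuous in $x$, and they vanish at $0$. The $j$th logarithm has imaginary part $O(\min(1,m|1-e^{i\theta_j}|))$ and real part at most $C\log(2m)\min(1,m|1-e^{i\theta_j}|)$. The numbers $|1-e^{i\theta_j}|$ are the singular values of $A(x)$, so Lemmas \ref{l:rank} and \ref{l:sv} give $\sum_j\min(1,m|1-e^{i\theta_j}|)\leq CL^{d-1}$ for $x\geq1$. Now use \eqref{e:weyl}.
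\end{proof}

\section{Lower bounds on $|f_m(i\sigma)|$ for $\sigma>0$}\label{s:imag}

We first write $A$ in terms of operators on $\Gamma$. For $\lambda\in U_+$ let $D_i$ and $D_e$ be the Dirichlet-to-Neumann maps of $-\Delta-\lambda^2$ in $\mco$ and in $\Omega$, each taken with the outward normal of its domain. Set $D=D_i+D_e$, which is the inverse of the single layer operator. In the Robin case set $G=(D_e+h)^{-1}$ and $\mathcal B=D_i-h$. All these operators equal their transposes. Let $E_\Gamma(\lambda)g$ be the restriction of $E(\lambda)g$ to $\Gamma$.

The wave scattered from $u=E(\lambda)g$ has boundary value $-u$ in the Dirichlet case and $G\mathcal Bu$ in the Robin case. Writing it as a single layer potential gives
\begin{equation}\label{e:Abdry}
A(\lambda)=-a(\lambda)E_\Gamma(-\lambda)^tNE_\Gamma(\lambda),
\end{equation}
where $N=D$ in the Dirichlet case, and in the Robin case
\begin{equation}\label{e:N}
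N=-DG\mathcal B=D-DGD=-(\mathcal B+\mathcal BG\mathcal B).
\end{equation}
At $\lambda=i\sigma$ this becomes
\begin{equation}\label{e:K}
A(i\sigma)=-i^{d-1}\mcr\mck,\qquad\mck=\pi(2\pi)^{-d}\sigma^{d-2}E_\Gamma(i\sigma)^*NE_\Gamma(i\sigma).
\end{equation}
The following monotonicity argument is due to Lax and Phillips \cite{LP} and Beale \cite{Be}. It was applied to $f_m$ in \cite{Ch14}.

\begin{lemma}\label{l:mono}
Let $0\leq\mck_1\leq\mck_2$ be compact. The eigenvalues of $\mcr\mck_1$ and $\mcr\mck_2$ are real. The $j$th largest positive eigenvalue of $\mcr\mck_1$ is at most that of $\mcr\mck_2$, and the same holds for the moduli of the negative eigenvalues.
\end{lemma}

\begin{proof}
The nonzero eigenvalues are those of $H_k=\mck_k^{1/2}\mcr\mck_k^{1/2}$. We have $\mck_1^{1/2}=Q\mck_2^{1/2}$ with $\|Q\|\leq1$, so $H_1=QH_2Q^*$. Apply the min-max principle.
\end{proof}

\begin{prop}\label{p:lower}
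Let $\sigma$ be large. The eigenvalues $\kappa_j$ of $\mcr\mck$ are real. If $\mco$ contains a ball of radius $\rho$, then
\begin{equation}\label{e:ball}
\sum_j\log_+|\kappa_j|\geq\frac{4\,(e\rho\sigma/2)^d}{d^2(d-2)!}-O(\sigma^{d-1}\log\sigma).
\end{equation}
If $d$ is even, then $\log|f_m(i\sigma)|\geq\Phi_m(\sigma)-CL(m,\sigma)^d$.
\end{prop}

\begin{proof}
A translation changes $A$ by a similarity, so we may assume $B=B(0;\rho)\subset\mco$. At $\lambda=i\sigma$ the operators $D_i,D_e,G$ are positive, and $D_i\geq c\sigma$. By \eqref{e:N}, $\pm N\geq\frac12D_i$ for large $\sigma$, with the plus sign in the Dirichlet case and the minus sign in the Robin case. For $u=E(i\sigma)g$,
$$\langle D_iu,u\rangle=\int_\mco|\nabla u|^2+\sigma^2|u|^2\geq\sigma^2\|u\|^2_{L^2(B)}.$$
Thus $\pm\mck\geq cE(i\sigma)^*1_BE(i\sigma)$. The right side commutes with $\mcr$ and acts on harmonics of degree $l$ as a scalar $k_l$. From \eqref{e:EY}, the inequality $|J_\nu(it)|\geq(t/2)^\nu/\Gamma(\nu+1)$ and Stirling's formula,
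$$k_l\geq c\,l^{-d}\Big(\frac{e\rho\sigma}{2l}\Big)^{2l},\qquad l\geq1 .$$
By Lemma \ref{l:mono}, $\sum_j\log_+(m|\kappa_j|)\geq\sum_l\mu(l)\log_+(mk_l)$. Taking $m=1$ and summing over $l<e\rho\sigma/2$ gives \eqref{e:ball}.

For even $d$, \eqref{e:K} gives $|f_m(i\sigma)|=\prod_j(1+m^2\kappa_j^2)^{1/2}$. Since $\log(mk_l)\geq\log m+2l\log(\sigma/l)-Cl$, summing over $1\leq l<L(m,\sigma)$ proves the last assertion.
\end{proof}

\section{Complex-analytic results}\label{s:ca}

Write $z=x+iy$, and let $dA$ be area measure. For $\psi\in C_c^\infty(\C)$, Green's formula and the Cauchy--Riemann equations give
\begin{equation}\label{e:green}
2\pi\sum_j\psi(z_j)=\int_{U_+}\log|f_m|\,\Delta\psi\,dA+\int_\R\big(\log|f_m|\,\partial_y\psi-\arg f_m\,\partial_x\psi\big)\,dx .
\end{equation}
The origin causes no difficulty: apply the formula to $f_m(z+i\epsilon)$ and let $\epsilon\downarrow0$.

Fix a smooth function $\chi_0$ on $[0,\infty)$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, with $\chi_0'<0$ on $(1,2)$. Put $\phi_0(z)=-\chi_0'(|z|)/(2\pi|z|)$ and $\mcw=\{z\in U_+:1<|z|<2\}$, so that $\int_\mcw\phi_0\,dA=1/2$. Define
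$$\tilde n(t)=\sum_j\chi_0(|z_j|/t),\qquad \mathcal J(r)=\int_\mcw\log|f_m(rz)|\,\phi_0(z)\,dA .$$
For even $d$, $n_m(t)\leq\tilde n(t)\leq n_m(2t)$. Taking $\psi(z)=\int_r^R\chi_0(|z|/t)\,dt/t$ in \eqref{e:green} gives a smoothed Jensen formula:
\begin{multline}\label{e:jensen}
\int_r^R\frac{\tilde n(t)}t\,dt=\mathcal J(R)-\mathcal J(r)\\
+\frac1{2\pi}\int_0^\infty\big(\arg f_m(x)-\arg f_m(-x)\big)\big(\chi_0(x/R)-\chi_0(x/r)\big)\frac{dx}x .
\end{multline}

\begin{lemma}\label{l:Lp}
Let $\Psi\geq0$ be superharmonic in $\mcw'=\{z\in U_+:1/4<|z|<4\}$. Then $\|\Psi\|_{L^{3/2}(\mcw)}\leq C\Psi(z_0)$, locally uniformly for $z_0\in\mcw'$.
\end{lemma}

\begin{proof}
Choose a smooth simply connected subdomain of $\mcw'$ containing $\mcw$ and $z_0$, and map it conformally onto the unit disc, sending $z_0$ to $0$. By the Riesz representation it suffices to bound the Poisson kernels and the quotients $g(\cdot,w)/g(0,w)$ uniformly in $L^{3/2}$, where $g$ is the Green function. This follows from $g(z,w)\leq2(1-|w|)/|z-w|$ and $g(0,w)\geq1-|w|$, and from the same bound $C/|z-w|$ for the Poisson kernel.
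\end{proof}

\begin{cor}\label{c:Lp}
For even $d$ and large $r$,
\begin{equation}\label{e:Lp1}
\big\|\log|f_m(r\,\cdot)|-\Phi_m(r)\big\|_{L^{3/2}(\mcw)}\leq CL(m,r)^d .
\end{equation}
For any $d$ and fixed $m$, $\|\log|f_m(r\,\cdot)|\|_{L^{3/2}(\mcw)}=O(r^d)$.
\end{cor}

\begin{proof}
By Proposition \ref{p:upper}, Lemma \ref{l:Lp} applies to $\Psi(z)=\Phi_m(r)+CL^d-\log|f_m(rz)|$. For even $d$ take $z_0=i$ and use Proposition \ref{p:lower}. For odd $d$, \eqref{e:jensen} and Proposition \ref{p:real} give $\mathcal J(r)\geq-Cr^d$. Hence $\int_\mcw\Psi\phi_0\,dA\leq Cr^d$, and $\Psi(z_0)\leq Cr^d$ for some $z_0$ with $|z_0-3i/2|\leq1/4$.
\end{proof}

The next lemma will let us pass from complex to real Robin functions.

\begin{lemma}\label{l:avg}
Let $\Psi\geq0$ be superharmonic in $\{|t|<r\}$, with $r$ large, and let $|t_0|\leq1$. Then $\int_0^1\Psi(t)\,dt\leq(1+C/\log r)\Psi(t_0)$.
\end{lemma}

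\begin{proof}
Let $g$ be the Green function of this disc. Then $\Psi$ is the Green potential of a positive measure on $\{|w|\leq\sqrt r\}$, plus a nonnegative function which is harmonic in $\{|t|<\sqrt r\}$. Harnack's inequality handles the second part. For $|w|\leq\sqrt r$ and $|t|\leq1$ we have $g(t,w)=\log r-\log|t-w|+O(1)$. With $\gamma=\log r-\log(1+|w|)\geq\frac13\log r$, this gives $g(t_0,w)\geq\gamma-C$ and $\int_0^1g(t,w)\,dt\leq\gamma+C$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

By \eqref{e:Lp1}, $\mathcal J(r)=\frac12\Phi_m(r)+O(L^d)$ for large $r$. Let $K\geq2$, and apply \eqref{e:jensen} with $R=Kr$. Proposition \ref{p:real}, \eqref{e:L} and the inequality $L(m,Kr)\geq Kr$ give
\begin{equation}\label{e:count}
\int_r^{Kr}\frac{\tilde n(t)}t\,dt=b_d\int_r^{Kr}L(m,t)^d\,\frac{dt}t+O\big(L(m,Kr)^d\big),
\end{equation}
with a constant independent of $K$ as well. The left side lies between $n_m(r)\log K$ and $n_m(2Kr)\log K$. Taking $K=2$ proves the upper bound in (i).

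For fixed $K$, $L(m,2Kr)/L(m,r)\to1$ as $r^{-1}\log m\to\infty$. In this limit \eqref{e:count} gives
$$\frac{n_m(r)}{L(m,r)^d}\leq b_d+\frac C{\log K}+o(1),\qquad\frac{n_m(2Kr)}{L(m,2Kr)^d}\geq b_d-\frac C{\log K}-o(1).$$
As $K$ is arbitrary, (ii) follows. In particular there are $\epsilon>0$ and $r_1$ such that
\begin{equation}\label{e:far}
n_m(r)\geq\tfrac12b_dL(m,r)^d\quad\text{if }r_1\leq r\leq\epsilon\log m .
\end{equation}

Now let $r\geq\max(r_1,\log m)$ and $R\geq2r$. For $t\geq r$ we have $L(m,t)\leq Ct$ and $\Phi_m(t)\leq Ct^d$. Apply \eqref{e:green} with
$$\psi(z)=z^{-d}\big(\chi_0(|z|/R)-\chi_0(|z|/r)\big).$$
Then $\Delta\psi=O(|z|^{-d-2})$, and $\Delta\psi$ is supported in the two annuli $t\leq|z|\leq2t$, $t\in\{r,R\}$. By \eqref{e:Lp1} the area integral is $O(1)$. By Proposition \ref{p:real} the integral over $\R$ equals
$$2\pi V\int_0^\infty x^d\partial_x\psi\,dx+O\Big(\log(2m)\int_r^\infty\frac{dx}{x^2}\Big)=-2\pi d\,V\log\frac Rr+O(1).$$
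The upper bound in (i) allows us to replace $\chi_0$ by a sharp cutoff, with a further error $O(1)$. Therefore
\begin{equation}\label{e:sum}
\Big|\sum_{r\leq|z_j|<R}z_j^{-d}+d\,V\log\frac Rr\Big|\leq C_1 .
\end{equation}
Since $d$ is even, $\lambda_j^{-d}=z_j^{-d}$, and this is the formula in (iii). The bound on the upper limit follows from it, because for fixed $m$
$$\sum_{1\leq|z_j|<r}|z_j|^{-d}=d\int_1^r n_m(t)t^{-d-1}dt+O(1).$$

It remains to prove the lower bound in (i). Fix $K\geq2$ with $d\,V\log K\geq C_1+1$. Then \eqref{e:sum} with $R=Kr$ gives $\sum_{r\leq|z_j|<Kr}|z_j|^{-d}\geq1$, so $n_m(Kr)\geq r^d$. This proves the bound for $r\geq K\max(r_1,\log m)$, and \eqref{e:far} proves it for $r_1\leq r\leq\epsilon\log m$. If $\epsilon\log m\leq r\leq K\log m$ and $r\geq Kr_1/\epsilon$, then \eqref{e:far} gives
$$n_m(r)\geq n_m(\epsilon\log m)\geq c(\log m)^d\geq c'L(m,r)^d.$$
These three cases cover all large $r$. \qed

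\section{Proof of Theorem \ref{t:nolimit}}\label{s:nolimit}

Let $\Sigma_1\subset\{x_2=0\}$ and $\Sigma_2\subset\{x_1=0\}$ be the closed $(d-1)$-dimensional discs of radius $1/10$ centered at $e_1/2$ and $e_2/2$. Let $\epsilon>0$ be small; it will depend only on $d$. Choose an obstacle $\mco$ such that
\begin{itemize}
\item $\Sigma_1\cup\Sigma_2\subset\mco$;
\item $\mco$ lies within distance $\epsilon$ of $\{x_1x_2=0,\ |x|\leq1\}$;
\item in the shell $\epsilon/2<|x|<1$, $\mco$ coincides with a cone with vertex $0$.
\end{itemize}
For example, take two disjoint thin cones around $\Sigma_1$ and $\Sigma_2$, truncate them to $\epsilon/4<|x|<1+\epsilon/2$, and round the edges.

Choose a smooth function $\zeta$ with $\zeta'>0$, with $\zeta(\rho)=\rho$ for $\rho\leq\epsilon$ and for $\rho\geq1-\epsilon/2$, and with $\zeta(1-\epsilon)=2\epsilon$. Put
$$X(x)=\big(\zeta(|x|)/|x|-1\big)x .$$
The matrix $X'(x)$ is symmetric, and its eigenvalues lie in a compact subset of $(-1,\infty)$. Fix $\theta\in(0,\epsilon/2)$ with $\theta\sup\|X'\|<1/4$.

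Throughout this section $m$ and $\delta\in(0,\theta/20)$ are fixed, and $\lambda=rz$ with $z\in\mcw$, $\Im z\geq\delta$ and $r\to\infty$. The constants $c_1,C_1$ depend only on $d$. Other constants may depend on all the fixed data unless we say otherwise. \emph{Polynomially bounded} means $O(r^C)$.

Fix a large integer $p$, and let $h$ range over a bounded subset of $C^p(\Gamma;\C)$. Since $\lambda^2$ stays in a sector away from $[0,\infty)$, coercivity and elliptic regularity show that $D$, $D_e+h$ and $D_i-h$ are invertible from $H^s(\Gamma)$ to $H^{s-1}(\Gamma)$ for $|s|\leq p/2$. These operators and their inverses are polynomially bounded. So \eqref{e:Abdry} and \eqref{e:N} define $f_m(\lambda;h)$ as a holomorphic function of $\lambda$ and $h$.

Taylor expansion of the exponential shows that $E_\Gamma(\pm\lambda)$, as a map into any $H^s(\Gamma)$, has norm at most $e^{Cr}$ and satisfies
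\begin{equation}\label{e:tail}
s_j\leq C\exp(-cj^{1/(d-1)})\quad\text{for }j\geq Cr^{d-1}.
\end{equation}
Consequently
\begin{equation}\label{e:crude}
\log|f_m(\lambda;h)|\leq Cr^d .
\end{equation}
If $T$ satisfies \eqref{e:tail}, composing $T$ with a polynomially bounded operator increases $\ell(T)$ by at most $O(r^{d-1}\log r)$. We use this repeatedly.

The first lemma uses complex distortion, as in \cite{Hu}.

\begin{lemma}\label{l:small}
Let $h_0$ be the restriction to $\Gamma$ of a polynomial. Uniformly for $|z-3/2|<2\theta$, $\Im z\geq\delta$,
$$\log|f_m(rz;h_0)|\leq C_1\epsilon\theta r^d+O(r^{d-1}\log r).$$
\end{lemma}

\begin{proof}
Put $y_t(x)=x+tX(x)$. For small real $t$ this is a diffeomorphism of $\overline\Omega$, and $n(y_t(x))=n(x)$, because $\Gamma$ is conical on the support of $X$. Its Jacobians $j_t$ on $\Omega$ and $j_t^\Gamma$ on $\Gamma$ are polynomials in $t$.

Let $u=E(\lambda)g$ and $\tilde u=E(-\lambda)\tilde g$. On $\Gamma$ we have $\mathcal Bu=-(\partial_n+h_0)u$, so
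$$b_t:=(\mathcal Bu)\circ y_t=-\int_{\Sph}\big(i\lambda\omega\cdot n+h_0(y_t)\big)e^{i\lambda\omega\cdot y_t}g(\omega)\,d\omega .$$
Define $\tilde b_t$ in the same way from $\tilde u$. Both are entire in $t$. Changing variables in \eqref{e:Abdry} and \eqref{e:N} gives
\begin{equation}\label{e:distort}
\int_{\Sph}(Ag)\tilde g=a(\lambda)\int_\Gamma\big((\tilde u\circ y_t)\,b_t+v_t\tilde b_t\big)j_t^\Gamma .
\end{equation}
Here $v_t\in H^1(\Omega)$ is the transformed scattered wave. It solves $q_t(v_t,\varphi)=\int_\Gamma b_t\varphi j_t^\Gamma$ for all $\varphi\in H^1(\Omega)$, where
$$q_t(v,\varphi)=\int_\Omega\big((I+tX')^{-2}\nabla v\cdot\nabla\varphi-\lambda^2v\varphi\big)j_t+\int_\Gamma h_0(y_t)v\varphi\,j_t^\Gamma .$$

Let $\vartheta=\arg\lambda$ and $\tau=\tan\vartheta\leq2\theta$. For $t$ in a small neighborhood of the segment $[0,i\tau]$ and any eigenvalue $\gamma$ of $X'$, we have $-\vartheta+c\leq\arg(1+t\gamma)\leq\pi/4$ for some $c>0$. The matrix $(I+tX')^{-2}$ is diagonal in a real orthonormal frame. Its eigenvalues, and $-\lambda^2$, have arguments in $[2\vartheta-\pi,2\vartheta-2c]$, an interval of length less than $\pi$. The boundary term and the terms containing $\nabla j_t$ are $O(\|v\|_{L^2}\|v\|_{H^1})$. Hence, for large $r$,
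$$|q_t(v,\bar v/j_t)|\geq c'\big(\|\nabla v\|^2+r^2\|v\|^2\big).$$
By the Lax--Milgram lemma, $v_t$ extends holomorphically to this neighborhood, and the map $b_t\mapsto v_t|_\Gamma$ is bounded on $L^2(\Gamma)$ uniformly in $r$. Thus \eqref{e:distort} holds at $t=i\tau$.

Let $E^\pm:L^2(\Sph)\to L^2(\Gamma)$ have kernel $e^{\pm i\lambda\omega\cdot y_{i\tau}(x)}$. We have written $A$ as a sum of terms $Q_1(E^-)^tQ_2E^+Q_3$ with polynomially bounded $Q_k$, and the number of terms depends only on $d$. The operators $E^\pm$ satisfy \eqref{e:tail}, with the threshold for $j$ depending only on $d$. It is therefore enough to prove that $\ell(E^\pm)\leq C_1\epsilon\theta r^d+O(r^{d-1})$.

By the choice of $\tau$,
$$|\Im(\lambda y_{i\tau}(x))|=\Im\lambda\,|x+X(x)|\leq2\theta r\,\zeta(|x|).$$
So the kernels are bounded by $e^{4\theta r}$ on all of $\Gamma$, and by $e^{4\epsilon\theta r}$ where $|x|\leq1-\epsilon$. In the rest of this paragraph constants depend only on $d$. The set $\Gamma\cap\{|x|>1-\epsilon\}$ lies within $3\epsilon$ of two $(d-2)$-spheres, so it is covered by $C\epsilon^{2-d}$ balls of radius $C\epsilon$. On such a ball, with center $x_0$, expand $e^{\pm i\lambda\omega\cdot(y_{i\tau}(x)-x_0)}$ in its exponential series and truncate at order $C\epsilon r$. The resulting error in the kernel is at most $1$. The truncated kernel is $e^{\pm i\lambda\omega\cdot x_0}$ times a polynomial in $\omega\in\Sph$ of degree $C\epsilon r$, so it has rank at most $C(\epsilon r)^{d-1}$. Hence $s_j(E^\pm)=O(e^{4\epsilon\theta r})$ for $j>C\epsilon r^{d-1}$, and
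$$\ell(E^\pm)\leq C\epsilon r^{d-1}\cdot4\theta r+Cr^{d-1}\cdot4\epsilon\theta r+O(r^{d-1}).\qedhere$$
\end{proof}

Let $M(\lambda)=E_\Gamma(\lambda)E_\Gamma(-\lambda)^t$, acting on $L^2(\Gamma)$. Its kernel is
$$(2\pi)^{d/2}(\lambda|x-y|)^{1-d/2}J_{d/2-1}(\lambda|x-y|).$$

\begin{lemma}\label{l:large}
There is $c_1>0$ such that, for large $r$, $\ell(M(rz))\geq c_1\theta r^d$ on a subset of $\{|z-3/2|<\theta,\ \Im z\geq\theta/10\}$ of area at least $\theta^2/6$.
\end{lemma}

\begin{proof}
Let $M_0:L^2(\Sigma_2)\to L^2(\Sigma_1)$ have the same kernel, multiplied by fixed nonzero smooth cutoffs supported inside the two discs. We obtain $M_0$ from $M$ by solving the interior Dirichlet problem in each variable. Hence $\ell(M_0)\leq\ell(M)+O(r^{d-1}\log r)$ for $\Im z\geq\delta$.

Splitting the Bessel function into Hankel functions gives $M_0=M_++M_-$. The kernel of $M_\pm$ is $\lambda^{-(d-1)/2}e^{\pm i\lambda|x-y|}$ times an amplitude which is holomorphic in $z$ near $3/2$ and converges in $C^\infty$ to a nonzero function as $r\to\infty$. On $\Sigma_1\times\Sigma_2$ we have $1/2\leq|x-y|\leq1$. For large $r$ it follows that
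$$\|M_+\|\leq1,\ \ \|M_-\|\leq e^{\Im\lambda}\ \ \text{if }\Im\lambda\geq0,\qquad\|M_-\|\leq e^{\Im\lambda/2}\ \ \text{if }\Im\lambda\leq0.$$

At $\lambda=3r/2$ consider $T=\lambda^{(d-1)/2}M_-$, whose Hilbert--Schmidt norm is bounded below. The vector $x-y$ is transversal to both discs, so the mixed Hessian of the phase $|x-y|$ is nondegenerate. H\"ormander's $L^2$ estimate for oscillatory integral operators \cite{Ho73}, applied to $T$ and its derivatives, gives $\|T\|_{L^2\to H^s}\leq Cr^{s-(d-1)/2}$ for $s=0$ and $s=d$. Therefore
$$s_j(T)\leq Cr^{-(d-1)/2}\min\big(1,r^dj^{-d/(d-1)}\big).$$
Comparing with the Hilbert--Schmidt norm, we find $s_k(T)\geq cr^{-(d-1)/2}$ for $k=\lfloor cr^{d-1}\rfloor$, where $c>0$ depends only on $d$.

The function $\varphi(z)=(kr)^{-1}\log\|\wedge^kM_-(rz)\|$ is subharmonic in $|z-3/2|<\theta$, and $\varphi(3/2)\geq-o(1)$. It is at most $\Im z$ in the upper half of the disc and at most $\Im z/2$ in the lower half. By the sub-mean value inequality, its integral over the upper half is at least $\theta^3/3-o(1)$. Hence $\varphi\geq\theta/10$ on a set of area at least $\theta^2/6$, and on this set $\Im z\geq\theta/10$. There $1+s_j(M_0)\geq s_j(M_-)$, so $\ell(M_0)\geq kr\theta/10$.
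\end{proof}

We next show that a small change of $h$ removes all cancellation from the determinant. That small multiplicative perturbations have this effect on complex symmetric operators is an idea of Sj\"ostrand \cite{Sj1,Sj2}; our argument is different from his.

\begin{lemma}\label{l:lift}
Let $h_0\in C^\infty(\Gamma)$, and suppose $\log|f_m(\lambda;h_0)|\geq-Cr^d$. Then there is $h_1\in C^\infty(\Gamma;\C)$ with $\|h_1-h_0\|_{C^p}=O(1/r)$ and
$$\log|f_m(\lambda;h_1)|\geq\ell(M(\lambda))-O(r^{d-1}\log r).$$
\end{lemma}

\begin{proof}
Write $F(h)=f_m(\lambda;h)=\det(I+ZN)$, where $Z=-ma(\lambda)M(\lambda)$. Start from $h_0$. As long as it is possible, move to a smooth function at $C^p$ distance at most $r^{-d-1}$ at which $|F|$ is more than twice as large. By \eqref{e:crude} the process stops after $O(r^d)$ steps, at some $h_1$. By Cauchy's estimates, the second derivative of $\log F$ at $h_1$ is polynomially bounded as a bilinear form in the $C^p$ norm.

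At $h=h_1$ put
$$T=I+ZN,\qquad Z_1=T^{-1}Z,\qquad W=GDZ_1DG .$$
Then $Z_1^t=Z_1$ and $W^t=W$. By \eqref{e:N}, the derivative of $N$ in the direction $\alpha$ is $DG\alpha GD$. So $\partial_\alpha\log F=\tr(\alpha W)$, and
\begin{equation}\label{e:hess}
-\partial_\alpha\partial_\beta\log F=\iint W(x,y)^2\alpha(x)\beta(y)\,dx\,dy+2\tr(\alpha G\beta W).
\end{equation}
We shall deduce that $W$ is polynomially bounded.

Fix $s\leq p/2$. For any $K$, the function $u=E(\lambda)g$ differs from a Taylor polynomial of degree $O(r)$ by at most $e^{-Kr}\|g\|$ in $C^s(\overline\mco)$. On polynomials of degree $O(r)$, the Markov--Nikolskii inequality bounds the $C^s(\overline\mco)$ norm by $r^C$ times the $L^2(\mco)$ norm. Also $\|u\|_{L^2(\mco)}\leq r^C\|u\|_{L^2(\Gamma)}$. Taking $g=-ma(\lambda)E_\Gamma(-\lambda)^t\varphi$ and $K$ large, we obtain
$$\|Z\varphi\|_{H^s}\leq r^C\|Z\varphi\|_{L^2}+\|\varphi\|_{H^{-1}} .$$
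Since $Z_1=Z(I-NZ_1)$, it follows that $\|Z_1\|_{L^2\to H^s}\leq r^C(1+\|Z_1\|)$. The operators $GD$, $DG$ and their inverses are polynomially bounded on $L^2$ and $H^s$, so the same inequality holds for $W$. Let $w=\sup|W(x,y)|$. Taking $s$ large and using $W^t=W$, we get
$$\|W\|_{\rm tr}+\|W(\cdot,\cdot)\|_{C^1(\Gamma\times\Gamma)}\leq r^C(1+w).$$

Suppose $w\geq1$, and let the supremum be attained at $(x_0,y_0)$. Take $\alpha,\beta\geq0$ to be bump functions of integral $1$ and radius $r^{-C-1}$ at $x_0$ and $y_0$. Their $C^p$ norms are polynomially bounded. The first term on the right of \eqref{e:hess} then has modulus at least $w^2/2$, and the second is at most $r^{C'}w$. So $w$ is polynomially bounded. The same is then true of $Z_1:L^2\to H^1$, of its transpose $Z_1:H^{-1}\to L^2$, and of $T^{-1}=I-Z_1N$.

Now $|F(h_1)|$ is the product of the eigenvalues of $|T|$. The operator $T^{-1}-I=-T^{-1}ZN$ is polynomially bounded and satisfies \eqref{e:tail}. So the product of the eigenvalues of $|T|$ which are less than $1$ is at least $\exp(-\ell(T^{-1}-I))\geq\exp(-Cr^{d-1}\log r)$. Let $t_1\geq t_2\geq\cdots$ be the eigenvalues greater than $1$, completed by $1$'s. Then $1+s_j(ZN)\leq3t_j$, and \eqref{e:tail} gives
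$$\ell(ZN)\leq\sum_j\log t_j+O(r^{d-1})\leq\log|F(h_1)|+O(r^{d-1}\log r).$$
Finally, $N^{-1}=-\mathcal B^{-1}G^{-1}D^{-1}$ is polynomially bounded, so $\ell(M)\leq\ell(ZN)+O(r^{d-1}\log r)$.
\end{proof}

We now fix $\epsilon$ so that $C_1\epsilon<c_1/2$. Set
$$\mathcal J_\delta(r;h)=r^{-d}\int_{\mcw\cap\{\Im z>\delta\}}\log|f_m(rz;h)|\,\phi_0(z)\,dA .$$

\begin{prop}\label{p:jump}
There is $\eta>0$, independent of $m$, $\delta$ and $p$, with the following property. Let $h_0$ be a polynomial which is positive on $\Gamma$. For all large $r$ there is a real $h\in C^\infty(\Gamma)$ with $\|h-h_0\|_{C^p}=O(1/r)$ and
$$\mathcal J_\delta(r;h)\geq\mathcal J_\delta(r;h_0)+4\eta .$$
\end{prop}

\begin{proof}
By Corollary \ref{c:Lp}, the set in Lemma \ref{l:large} contains a point $z_1$ with $\log|f_m(rz_1;h_0)|\geq-Cr^d$. Let $h_1$ be given by Lemma \ref{l:lift} at $\lambda=rz_1$. For $s,t\in\C$ put
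\begin{align*}
h_{s,t}&=h_0+s\Re(h_1-h_0)+t\Im(h_1-h_0),\\
\Psi(z;s,t)&=C-r^{-d}\log|f_m(rz;h_{s,t})| .
\end{align*}
For $|s|,|t|<r$ the functions $h_{s,t}$ are bounded in $C^p$. By \eqref{e:crude} we may choose $C$ so that $\Psi\geq0$, and $\Psi$ is superharmonic in each variable.

Write $\Psi_0=\Psi(\cdot\,;0,0)$ and $\Psi_1=\Psi(\cdot\,;1,i)$; these correspond to $h_0$ and $h_1$. By Lemmas \ref{l:small}--\ref{l:lift} and the superharmonicity of $\Psi_1$, the mean of $\Psi_0-\Psi_1$ over the disc $|z-z_1|<\theta/20$ is at least $c_1\theta/2-o(1)$. Lemma \ref{l:avg}, applied in $t$ and then in $s$, gives for each $z$
$$\int_0^1\!\!\int_0^1\Psi(z;s,t)\,ds\,dt\leq(1+o(1))\big(\Psi_0(z)-(\Psi_0(z)-\Psi_1(z))_+\big).$$
Integrate against $\phi_0$, which is bounded below on the disc. As $\int\Psi_0\phi_0\,dA=O(1)$ by Corollary \ref{c:Lp}, some $h=h_{s,t}$ with $s,t\in[0,1]$ has the required property, with $\eta$ a dimensional multiple of $\theta^3$.
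\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nolimit}]
Category arguments have been used for resonances in \cite{CH05,Cu}. The set $\mathcal A=\{h\in C^\infty(\Gamma):h\geq0\}$ is a complete metric space. For rational $\delta\in(0,\theta/20)$ and integers $R\geq1$ let
$$\mathcal F_{m,\delta,R}=\{h\in\mathcal A:\ |\mathcal J_\delta(r;h)-\mathcal J_\delta(R;h)|\leq\eta\ \text{ for all }r\geq R\}.$$
For fixed $r$, $\mathcal J_\delta(r;h)$ is continuous in $h\in\mathcal A$. Indeed, $f_m(\cdot\,;h)$ depends continuously on $h$ and is never identically zero, so $\log|f_m(\cdot\,;h)|$ is continuous in $L^1_{\rm loc}(U_+)$. Hence $\mathcal F_{m,\delta,R}$ is closed.

Suppose it had nonempty interior. The interior would contain a polynomial $h_0$ which is positive on $\Gamma$. For all $h$ in some $C^p$ neighborhood of $h_0$ we would have $h\in\mathcal F_{m,\delta,R}$ and $|\mathcal J_\delta(R;h)-\mathcal J_\delta(R;h_0)|<\eta$. Then $|\mathcal J_\delta(r;h)-\mathcal J_\delta(r;h_0)|<3\eta$ for all $r\geq R$, contradicting Proposition \ref{p:jump}. By Baire's theorem, the complement of the union of the sets $\mathcal F_{m,\delta,R}$ is a dense $G_\delta$.

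Now suppose that $n_m(r)/r^d$, or $\nodd(r)/r^d$, converges for some $h\in\mathcal A$. Then $r^{-d}\mathcal J(r)$ converges, by \eqref{e:jensen} and Proposition \ref{p:real}. By Corollary \ref{c:Lp} and H\"older's inequality, $|r^{-d}\mathcal J(r)-\mathcal J_\delta(r;h)|\leq C\delta^{1/3}$ for large $r$. So $h$ belongs to one of the sets $\mathcal F_{m,\delta,R}$.
\end{proof}

\section{Odd dimensions: proof of Theorem \ref{t:odd}}\label{s:odd}

Part (b) follows from (a), applied to $\mco_s=e^s\mco$, since a dilation only rescales the resonances. We prove (a).

Let $\sigma\geq1$, and let $\mck_s$ be the operator \eqref{e:K} for $\mco_s$. With $u=E(i\sigma)g$, the quantity $\langle Du,u\rangle$ is the minimum of $\int_{\R^d}|\nabla w|^2+\sigma^2|w|^2$ over all $w\in H^1(\R^d)$ equal to $u$ on $\mco_s$. Let $v>0$ be the normal velocity. Hadamard's variational formula, and the bound $D\geq c$, give
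$$\frac d{ds}\langle Du,u\rangle=\int_{\partial\mco_s}v\,|Du|^2\geq c\,\langle Du,u\rangle,$$
with $c>0$ independent of $\sigma$. Thus $\mck_{s'}\geq e^{c(s'-s)}\mck_s$ for $s'>s$. Order the positive and the negative eigenvalues $\kappa_j(s)$ of $\mcr\mck_s$ separately. By Lemma \ref{l:mono},
\begin{equation}\label{e:speed}
\log|\kappa_j(s')|\geq\log|\kappa_j(s)|+c(s'-s).
\end{equation}

By \eqref{e:K}, $f_1(i\sigma)=\prod_j(1\pm\kappa_j)$. Hence
\begin{equation}\label{e:defect}
\log|f_1(i\sigma)|\geq\sum_j\log_+|\kappa_j|-\mathcal E_s(\sigma),\qquad\mathcal E_s(\sigma)=-\sum_j\log\big(1-e^{-|\log|\kappa_j||}\big).
\end{equation}
By \eqref{e:speed}, the integral over $s\in[0,1]$ of the $j$th term of $\mathcal E_s$ is at most $C\min(1,|\kappa_j(1)|)$. The $(2j-1)$st largest of the numbers $|\kappa_k(1)|$ is at most $s_j(\mck_1)$, which is the $j$th singular value of $A(i\sigma)$ for $\mco_1$. So Lemma \ref{l:sv} gives $\int_0^1\mathcal E_s(\sigma)\,ds\leq C\sigma^{d-1}$. By Fubini's theorem, for almost every $s$,
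\begin{equation}\label{e:ae}
\int_1^\infty\mathcal E_s(\sigma)\sigma^{-d-1}\,d\sigma<\infty .
\end{equation}

Fix such an $s$, and suppose that $\nodd(r_k)=o(r_k^d)$ for a sequence $r_k\to\infty$. The subharmonic functions $u_k(z)=r_k^{-d}\log|f_1(r_kz)|$ are uniformly bounded above on the half disc $H=U_+\cap\{|z|<1\}$. They are bounded in $L^{3/2}(H)$, by Corollary \ref{c:Lp} applied on dyadic half annuli. By \cite[Theorem 4.1.9]{Ho1}, after passing to a subsequence, $u_k$ converges in $L^1(H)$ to a subharmonic function $u$, and $\limsup u_k\leq u$ pointwise.

Rescale \eqref{e:green} and pass to the limit. The sum over the zeros disappears, and Proposition \ref{p:real} gives
$$\int_Hu\,\Delta\psi\,dA+2\pi V\int_\R x^d\partial_x\psi\,dx=0\quad\text{for all }\psi\in C_c^\infty(\{|z|<1\}).$$
The function $u_0=2\pi V\Im z^d$ satisfies the same identity. Therefore $u-u_0$, extended by zero, is harmonic in the unit disc, and so $u=u_0$. By Fatou's lemma,
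$$\limsup_k\int_{1/4}^{1/2}u_k(it)\,dt\leq(-1)^{(d-1)/2}\,2\pi V\int_{1/4}^{1/2}t^d\,dt .$$
On the other hand, if $\mco_s$ contains a ball of radius $\rho$, then \eqref{e:ball}, \eqref{e:defect} and \eqref{e:ae} give
$$\liminf_k\int_{1/4}^{1/2}u_k(it)\,dt\geq\frac{4\,(e\rho/2)^d}{d^2(d-2)!}\int_{1/4}^{1/2}t^d\,dt .$$
If $d\equiv3\pmod4$, these two inequalities are contradictory. If $d\equiv1\pmod4$, use $\vol(B(0;1))=2(2\pi)^{(d-1)/2}/d!!$. The hypothesis on the volume then says that $2\pi V\leq4(e\rho/2)^d/(d!!)^2$. Since
$$\frac{(d!!)^2}{d^2(d-2)!}=\frac{(d-2)!!}{(d-3)!!}>1\qquad(d\geq5),$$
we again have a contradiction. \qed

\end{document}
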